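\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ff}{\mathfrak f}

\begin{document}

\title[Levi decompositions of parahoric special fibers]{Levi decompositions of special fibers of parahoric group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal P$ be a parahoric group scheme of a connected reductive group $G$ over a complete discretely valued field with a perfect residue field $k$ of characteristic $p$. We give a necessary and sufficient condition for the special fiber $\mathcal P_k$ to have a Levi factor. The condition involves only the type of the facet and the ramification of $G$. It always holds if $p\ne 2,3$ or if $G$ splits over a tamely ramified extension, but it fails for a unitary group in three variables over $\mathbb Q_2$ and for a trialitarian group over $\mathbb Q_3$. Moreover, we prove that $\mathcal P_k$ has a Levi factor over $k$ whenever it has one over $\bar k$.
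\end{abstract}

\maketitle

In characteristic $0$, every connected linear algebraic group is a semidirect product of its unipotent radical and a reductive subgroup, called a Levi factor~\cite{Mostow}. In characteristic $p>0$ such a subgroup need not exist. An important family of nonreductive groups in characteristic $p$ is formed by the special fibers of the parahoric group schemes of F.~Bruhat and J.~Tits~\cite{BT}. The question whether these groups have Levi factors goes back to Tits' survey of 1979~\cite[\S 3.5]{Tits}.

In 2010 G.~McNinch~\cite{McN10} proved that a Levi factor exists if the generic fiber $G$ splits over an unramified extension (see also~\cite{McN20}). In 2014, following a suggestion of G.~Prasad, he proved~\cite{McNTame} that a Levi factor exists over the algebraic closure $\bar k$ of the residue field $k$ if $G$ splits over a tamely ramified extension. The descent of Levi factors from $\bar k$ to $k$ was studied in~\cite{McN13, McN25}. To the best of our knowledge, two problems have remained open: the existence of Levi factors for wildly ramified groups, and their existence over $k$ itself, even for tamely ramified groups.

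In this paper we solve both problems for all connected reductive groups and all perfect residue fields. Theorem~\ref{TheoremGeometric} is a criterion for the existence of a Levi factor over $\bar k$. It shows that the answer to the original question is negative. Theorem~\ref{TheoremRational} says that the same criterion is valid over $k$. For an absolutely simple group, a Levi factor is missing exactly when the facet is of one of the types described in Subsection~\ref{SubsectionCritical} and the group is wildly ramified with a small different (Section~\ref{SectionExamples}).

A Levi factor over $k$ is a Galois invariant Levi factor over $\bar k$, and we look for it by the method that A.\,S.~Gordienko~\cite{Gordienko} used for invariant Levi decompositions of Lie algebras, after E.\,J.~Taft~\cite{Taft} and D.~\c Stefan and F.~Van Oystaeyen~\cite{SteVanOyst}. One moves down a series of the radical, trivializes the obstruction cocycle at each step without regard to the symmetry, and then averages the trivializing cochain by an operator that commutes with the coboundary. In~\cite{Gordienko} the cocycle is trivial by the second Whitehead lemma, which is false in our situation. In Sections~\ref{SectionLifts} and~\ref{SectionGeometric} we replace that lemma with a computation of the obstruction. The grading by the characters of a maximal torus reduces it to the trace of one element in an extension of degree $2$ or $3$. The averaging is carried out in Section~\ref{SectionRational}.

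\section{Introduction}

\subsection{Levi factors}\label{SubsectionLevi}

Algebraic groups are affine and smooth, and subgroups are closed and smooth. Kernels and intersections are scheme-theoretic. Let $P$ be a connected algebraic group over a perfect field $k$, let $R$ be its unipotent radical, and let $\overline P:=P/R$. A \textit{Levi factor} of $P$ is a $k$-subgroup $M$ such that $M\to \overline P$ is an isomorphism of algebraic groups.

We use three known results. In the first two, the field is algebraically closed and $T$ is a torus in $P$.

\smallskip
(A1) (R.~Steinberg~\cite[Theorem 5.4]{Steinberg}, see also~\cite[Theorem C.2.29]{CGP}.) Let $\Delta$ be a nonempty linearly independent set of characters of $T$. For each $a\in\Delta$, let $M^a\subseteq P$ be a connected reductive subgroup with the maximal torus $T$, the roots $\pm a$, and the root subgroups $M_{\pm a}$. If $M_a$ commutes with $M_{-b}$ for all $a\ne b$ in $\Delta$, then the groups $M^a$ generate a reductive group with the maximal torus $T$ whose root system has the base $\Delta$.

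(A2) (\cite[Proposition 3.3.6]{CGP}.) Let $a\neq 0$ be a character of $T$. Among the connected $T$-stable subgroups of $P$ whose weights are positive integer multiples of $a$, there is a largest one, $P_{\langle a\rangle}$. Its Lie algebra is the sum of the corresponding weight spaces of $\Lie P$.

(A3) (\cite{McNLinear}, see also~\cite{Stewart}.) There exist connected normal $k$-subgroups $R=R_0\supset R_1\supset\dots\supset R_N=1$ of $P$ such that each $R_i/R_{i+1}$ is a vector group with a linear action of $P$.

\smallskip
After a refinement, the $P$-modules in (A3) are simple. Then $R$ acts on them trivially.

\subsection{Parahoric group schemes}\label{SubsectionParahoric}

Let $F$ be a complete discretely valued field with a uniformizer $\pi$ and a perfect residue field $k$ of characteristic $p\geqslant 0$. Denote by $\breve F$ the completion of its maximal unramified extension. For a discretely valued field $K$, the symbols $\OO_K$, $\mm_K$, $v_K$ stand for the valuation ring, its maximal ideal, and the normalized valuation.

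Let $G$ be a connected reductive $F$-group and let $\mathcal P$ be a parahoric group scheme of $G$. Its special fiber $P:=\mathcal P_k$ is connected. The scheme $\mathcal P$ corresponds to a Galois stable facet $\ff$ of the building of $G$ over $\breve F$. Fix a point $x\in\ff$ and an $F$-torus $S$ such that $S_{\breve F}$ is a maximal split torus whose apartment contains $\ff$ (see~\cite[\S 5.1]{BT}). Let $\Phi$ be the root system of $G_{\breve F}$ with respect to $S_{\breve F}$.

The simply connected cover $G^{\mathrm{sc}}$ of the derived group of $G$ decomposes as
$$G^{\mathrm{sc}}_{\breve F}=\prod_j \Res_{K_j/\breve F} G_j,$$
where each $G_j$ is quasi-split and absolutely almost simple. We call the groups $G_j$ the \textit{factors} of $G$. They correspond to the irreducible components $\Phi_j$ of $\Phi$. If $G_j$ is split, we put $L_j:=K_j$. Otherwise, $L_j$ is the field of definition of a simple absolute root that is not fixed by the Galois group. Put
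$$m_j:=[L_j:K_j]\in\{1,2,3\},\qquad e_j:=[K_j:\breve F],\qquad d_j:=v_{L_j}(\mathfrak D_{L_j/K_j}),$$
where $\mathfrak D$ is the different. All these extensions are totally ramified. When one factor is considered, we write $K$, $L$, $m$, $e$, $d$, and $\Tr:=\Tr_{L/K}$.

The following facts can be found in~\cite[\S\S 4.1--4.3, 4.6]{BT}.

\smallskip
(B1) The torus $S$ extends to a subtorus of $\mathcal P$. Its special fiber $\overline S$ is a maximal torus of $P$ with the same character group as $S_{\breve F}$. The root system $\Phi_\ff\subseteq\Phi$ of $\overline P_{\bar k}$ consists of the gradients of the affine roots that vanish at $x$. We denote the root subgroups of $\overline P_{\bar k}$ by $\overline U_a$. Fix an alcove whose closure contains $x$. The gradients of those of its simple affine roots that vanish at $x$ form a base $\Delta$ of $\Phi_\ff$.

(B2) For $a\in\Phi$, the root group of $G_{\breve F}$ extends to a smooth subgroup scheme of $\mathcal P_{\OO_{\breve F}}$ with the special fiber $U_a=(P_{\bar k})_{\langle a\rangle}$. If $a$ and $b$ are not proportional and $ia+jb\notin\Phi$ for all integers $i,j>0$, then $U_a$ and $U_b$ commute. The parahoric group scheme of $G^{\mathrm{sc}}$ attached to $\ff$ maps to $\mathcal P$, and this map identifies the groups $U_a$.

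(B3) Suppose $2a\notin\Phi$. Then the root group is a line over a field $L_a\in\{K,L\}$ and $U_a=I_a/\pi I_a$ for an $\OO_{L_a}$-lattice $I_a$ in this line. The torus $\overline S$ acts on $U_a$ through $a$. If $a\in\Phi_\ff$, then $\overline U_a=I_a/\mm_{L_a}I_a$. If $\Phi_j$ is reduced, then $L_a=K$ for long roots and $L_a=L$ for short roots. In this case a Chevalley~--- Steinberg system gives parametrizations $x_a$ of the root groups by $L_a$ and an origin of the apartment such that
$$I_a=\{u\in L_a \mid v(u)+a(x)\geqslant 0\},$$
where $v$ extends $v_K$.

(B4) Suppose $a\in\Phi_\ff$ is \textit{multipliable}, i.e. $2a\in\Phi$. Then $m=2$. Let $u\mapsto \bar u$ be the nontrivial automorphism of $L/K$ and let $L^0:=\ker\Tr$. Choose $\lambda\in L$ of maximal valuation with $\Tr\lambda=1$. If $p\ne2$, we take $\lambda=1/2$. The root group is $L\times L^0$ with the multiplication
\begin{equation}\label{EqHeis}
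(u,y)(u',y')=(u+u',\ y+y'+\bar\lambda\bar u u'-\lambda u\bar u').
\end{equation}
There exists $\nu\in\mathbb Z$ such that $U_a=I/\pi I\times J/\pi J$, where
$$I=\{u\in L\mid v_L(\lambda u\bar u)\geqslant \nu\},\qquad J=\{y\in L^0\mid v_L(y)\geqslant \nu\},$$
and $v_L(\lambda u\bar u)=\nu$ for the generators $u$ of $I$. The torus $\overline S$ acts on the two coordinates through $a$ and $2a$, and $\overline U_a=I/\mm_LI$.

\subsection{Critical factors}\label{SubsectionCritical}

We recall the simple affine roots of a factor (see the tables in~\cite[\S 4]{Tits}).

If $\Phi_j$ is not reduced, then $G_j$ is of type ${}^2A_{2n}$ and the gradients are
\begin{equation}\label{EqBC}
\varepsilon_1-\varepsilon_2,\ \dots,\ \varepsilon_{n-1}-\varepsilon_n,\ \varepsilon_n,\ -2\varepsilon_1.
\end{equation}

If $\Phi_j$ is reduced, we choose the Chevalley~--- Steinberg system so that the simple affine roots are $a_1,\dots,a_n$ and $\frac1m-\theta$. Here $a_1,\dots,a_n$ is a base of $\Phi_j$, and $\theta$ is the highest root if $m=1$ and the highest short root if $m>1$. For $m>1$ there is exactly one simple root $a_*$ with $a_*+\theta\in\Phi_j$:
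$$
\begin{array}{c|c|c|c|c}
G_j & m & \Phi_j & \theta & a_*\\ \hline
{}^2A_{2n-1} & 2 & C_n & a_1+2a_2+\dots+2a_{n-1}+a_n & a_1\\
{}^2D_{n+1} & 2 & B_n & a_1+\dots+a_n & a_n\\
{}^2E_6 & 2 & F_4 & a_1+2a_2+3a_3+2a_4 & a_3\\
{}^3D_4,\ {}^6D_4 & 3 & G_2 & 2a_1+a_2 & a_1
\end{array}
$$
The root $a_*$ is short and $\gamma:=a_*+\theta$ is long. Note that the coefficient in $\theta$ of every simple root other than $a_*$ divides $m$.

We say that the factor $G_j$ is \textit{critical} if $\Delta\cap\Phi_j$ contains a multipliable root or two roots whose difference belongs to $\Phi$. In other words, either $\varepsilon_n\in\Delta$ in~(\ref{EqBC}), or $m>1$ and $a_*,-\theta\in\Delta$. Any two bases of $\Phi_\ff$ are conjugate under its Weyl group, so this property does not depend on the alcove. We say that a critical factor is
\begin{itemize}
\item \textit{obstructed} if $m=p$ and $d<p(e+1)-1$;
\item \textit{linked} if $m\ne p$ and $\Phi_j$ is reduced.
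\end{itemize}

\section{Lifts of root subgroups}\label{SectionLifts}

In this section $P$ is an arbitrary connected algebraic group over an algebraically closed field. We fix a maximal torus $\overline S$ of $P$ and a base $\Delta$ of the root system of $\overline P$. A \textit{lift} of a root $a$ is an $\overline S$-stable subgroup of $P$ that maps isomorphically onto the root subgroup $\overline U_a$ of $\overline P$.

The first lemma is a nonabelian variant of the fact that a reductive group and its Borel subgroup have the same cohomology~\cite{CPSK}.

\begin{lemma}\label{LemmaBorel}
Suppose $\overline P$ has semisimple rank $1$ and a subgroup $B\subseteq P$ maps isomorphically onto a Borel subgroup of $\overline P$. Then $B$ is contained in exactly one Levi factor of $P$.
\end{lemma}
\begin{proof}
Since $R\cap B=1$, the map $P/B\to P/RB\cong\mathbb P^1$ is a left $R$-torsor. The group $R$ is an iterated extension of copies of $\mathbb G_a$ and $H^1(\mathbb P^1,\OO)=0$, so this torsor is trivial. Every morphism $\mathbb P^1\to R$ is constant. Hence exactly one section passes through each point of $P/B$, and $R$ permutes the sections simply transitively. The group $P$ permutes the sections too.

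Let $Y$ be the section through the base point and let $M$ be its reduced stabilizer in $P$. Then $B\subseteq M$ and $M\to\overline P$ is surjective. A point of $R$ with values in any algebra that preserves $Y$ fixes the base point, and therefore lies in $R\cap B=1$. Thus $M\cap R=1$ and $M$ is a Levi factor. If $M'\supseteq B$ is another one, then $M'/B$ is a section through the base point. Hence $M'/B=Y$ and $M'=M$.
\end{proof}

For $a\in\Delta$, denote by $P_a$ the centralizer in $P$ of the largest subtorus of $\overline S$ killed by $a$. This group is connected, its unipotent radical is $R\cap P_a$, and its reductive quotient is the subgroup of $\overline P$ generated by the image of $\overline S$ and by $\overline U_{\pm a}$. Let $M_a$ be a lift of $a$. Then $M_a\subseteq P_a$. By Lemma~\ref{LemmaBorel}, $\overline SM_a$ lies in a unique Levi factor $M^a$ of $P_a$. The second root subgroup $M_{-a}$ of $M^a$ is a lift of $-a$. We call it the \textit{opposite} of $M_a$.

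\begin{lemma}\label{LemmaSteinberg}
Let $M_a$, $a\in\Delta$, be lifts with the opposites $M_{-a}$. A Levi factor of $P$ containing $\overline S$ and all $M_a$ exists if and only if
\begin{equation}\label{EqCommute}
[M_a,M_{-b}]=1\text{ for all }a\ne b\text{ in }\Delta.
\end{equation}
It is then unique, and every Levi factor containing $\overline S$ arises in this way.
\end{lemma}
\begin{proof}
We may assume that $\Delta\ne\varnothing$. Let $M\supseteq\overline S$ be a Levi factor. Its simple root subgroups $M_a$ are lifts, and $M\cap P_a=M^a$ by Lemma~\ref{LemmaBorel}. Thus $M$ is generated by the groups $M^a$, and~(\ref{EqCommute}) holds since it holds in $\overline P$.

Conversely, suppose~(\ref{EqCommute}) holds. By (A1), the groups $M^a$ generate a reductive group $M$ with the maximal torus $\overline S$ and the base $\Delta$. The map $M\to\overline P$ is surjective. The Lie algebra of its kernel is stable under the normalizer of $\overline S$ in $M$ and meets $\Lie\overline S$ and the simple root spaces trivially. Every root is conjugate to a simple one, so this Lie algebra is zero. Hence the kernel is \'etale and central. It is therefore contained in $\overline S\cap R=1$.
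\end{proof}

\section{Levi decompositions over the algebraic closure}\label{SectionGeometric}

We return to the notation of Subsection~\ref{SubsectionParahoric}. Throughout this section we work over $\bar k$ and write $P$ for $P_{\bar k}$. By (B2), every lift of $a\in\Phi_\ff$ lies in $U_a$.

We begin with a property of the different. For a uniformizer $\varpi$ of $L$, let
$$f(X)=X^m+b_1(\varpi)X^{m-1}+\dots+b_m(\varpi)$$
be its minimal polynomial over $K$. Since $f$ is an Eisenstein polynomial, for $m>1$ we have
\begin{equation}\label{EqTraces}
\begin{aligned}
\Tr\varpi\in\pi\mm_K&\iff b_1(\varpi)\in\pi\mm_K,\\
\Tr\varpi^{-1}\in\pi\OO_K&\iff b_{m-1}(\varpi)\in\pi\mm_K.
\end{aligned}
\end{equation}

\begin{lemma}\label{LemmaDifferent}
Suppose $m=p$. If $d\geqslant p(e+1)-1$, then $b_i(\varpi)\in\pi\mm_K$ for all $0<i<p$ and all uniformizers $\varpi$. Otherwise, there exists $i\in\{1,p-1\}$ such that $b_i(\varpi)\notin\pi\mm_K$ for every uniformizer $\varpi$.
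\end{lemma}
\begin{proof}
The number $d$ is the valuation of
$$f'(\varpi)=p\varpi^{p-1}+\sum_{i=1}^{p-1}(p-i)\,b_i(\varpi)\,\varpi^{p-1-i}.$$
The valuations of the nonzero summands are distinct modulo $p$, so $d$ is the least of them. Since $p\in\pi\OO_L$ and $v_L(\pi)=pe$, the first summand has valuation at least $p(e+1)-1$. The $i$th term of the sum has valuation at least $p(e+1)-1$ if and only if $v_L(b_i(\varpi))\geqslant pe+i$, i.e. $b_i(\varpi)\in\pi\mm_K$. This proves the first assertion.

If $d<p(e+1)-1$, the minimum is attained at a term with $b_i(\varpi)\notin\pi\mm_K$. Its index is determined by $d\equiv -1-i\pmod p$ and does not depend on $\varpi$. Finally, $p\in\{2,3\}$.
\end{proof}

We call a connected subgroup $P'\subseteq P$ \textit{full} if $\overline S\subseteq P'$ and $P'\to\overline P$ is smooth and surjective with a connected kernel. Then $\overline P$ is the reductive quotient of $P'$ as well.

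\begin{lemma}\label{LemmaLifts}
Let $a\in\Delta$. If $a$ is a multipliable root of an obstructed factor, then $a$ has no lifts. Otherwise, every full subgroup $P'$ contains a lift of $a$.
\end{lemma}
\begin{proof}
A lift of $a$ is the image of an $\overline S$-equivariant homomorphism $\overline U_a\to U_a$ that splits the projection. By (A2), the subgroup $P'_{\langle a\rangle}\subseteq U_a$ maps onto $\overline U_a$. Choose $g\in P'_{\langle a\rangle}(\bar k)$ with a nontrivial image.

If $2a\notin\Phi$, then by (B3) the lifts are exactly the lines $\bar kc\subseteq I_a/\pi I_a$, where $c$ is a generator of $I_a$. The closure of the $\overline S$-orbit of $g$ is such a line.

Let $a$ be multipliable. The equivariant sections of the variety $U_a$ over $\overline U_a$ have the form $t\mapsto(tu,t^2y)$, where $u$ generates $I$ and $y\in J$. By~(\ref{EqHeis}), such a map is a homomorphism if and only if
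\begin{equation}\label{EqSquare}
2y\equiv(\bar\lambda-\lambda)u\bar u\pmod{\pi J}.
\end{equation}

Suppose $p\neq2$, so that $\lambda=\bar\lambda$. Write $g=(u,y)$ and take $s\in\overline S(\bar k)$ with $a(s)=-1$. Then $P'$ contains $g(sgs^{-1})^{-1}=(2u,0)$. The closure of the $\overline S$-orbit of this element is a lift.

Suppose $p=2$. Then $2y\in\pi J$. Let $\delta$ generate the $\OO_K$-module $J$. If $v_L(\delta)\equiv v_L(\lambda)\pmod 2$, we could increase the valuation of $\lambda$ by subtracting an element of $K\delta=L^0$. This contradicts the choice of $\lambda$. Hence $v_L(\delta)=\nu+1$, and $\varpi:=\delta/(\lambda u\bar u)$ is a uniformizer of $L$. Since $\bar\delta=-\delta$, we have
$$(\lambda-\bar\lambda)u\bar u=\delta\Tr\varpi^{-1}.$$
By~(\ref{EqTraces}), the condition~(\ref{EqSquare}) means that $b_1(\varpi)\in\pi\mm_K$. By Lemma~\ref{LemmaDifferent}, it fails for all $(u,y)$ if the factor is obstructed, and it holds for all $(u,y)$ otherwise. In the latter case the closure of the $\overline S$-orbit of $g$ is a lift.
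\end{proof}

Next we examine the condition~(\ref{EqCommute}).

\begin{lemma}\label{LemmaPairs}
Let $a\ne b$ belong to $\Delta$. Then $U_a$ and $U_{-b}$ commute unless $\{a,b\}=\{a_*,-\theta\}$ for a factor with reduced $\Phi_j$ and $m>1$. In that case consider arbitrary lifts
$$M_{a_*}=\bar kc,\qquad M_{-a_*}=\bar kc',\qquad M_{\theta}=\bar kw,\qquad M_{-\theta}=\bar kz.$$
Then $v_L(c)=v_L(c')=0$, $v_L(w)=-1$, $v_L(z)=1$, and
\begin{equation}\label{EqPair}
\begin{aligned}
[M_{a_*},M_\theta]=1&\iff\Tr(cw)\in\pi\OO_K,\\
[M_{-a_*},M_{-\theta}]=1&\iff\Tr(c'z)\in\pi\mm_K.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
By (B2), we have to find the roots $ia-jb$ with $i,j>0$. There are none if $a$ and $b$ lie in different components of $\Phi$ or in one base of $\Phi$. The remaining pairs involve the last gradient in~(\ref{EqBC}) or $-\theta$. The list~(\ref{EqBC}) gives no such roots, since for $n=1$ its two members cannot both lie in $\Delta$. Neither does the highest root for $m=1$. For $m>1$, the table shows that the only root of the form $ia_s+j\theta$ is $\gamma=a_*+\theta$.

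Suppose $a_*,-\theta\in\Delta$. The long root $\gamma$ is the restriction of a single absolute root $\tilde\gamma$. Each of $a_*$ and $\theta$ is the restriction of a Galois orbit of $m$ absolute roots. Let $\alpha$ be a root over $a_*$ defined over $L$. As $\tilde\gamma$ is Galois invariant, $(\tilde\gamma,\alpha)=(\gamma,a_*)>0$. So $\beta:=\tilde\gamma-\alpha$ is a root over $\theta$ defined over $L$. We use $\pm\alpha$ and $\pm\beta$ to parametrize the root groups of $\pm a_*$ and $\pm\theta$.

If the sum of a conjugate of $\alpha$ and a conjugate of $\beta$ is a root, then it equals $\tilde\gamma$, and both conjugates come from the same embedding of $L$. The Chevalley~--- Steinberg system is Galois invariant for the types in the table. Therefore, the Chevalley commutator formula gives
\begin{align*}
[x_{a_*}(u),x_{\theta}(u')]&=x_{\gamma}(\pm\Tr(uu')),\\
[x_{-a_*}(u),x_{-\theta}(u')]&=x_{-\gamma}(\pm\Tr(uu')).
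\end{align*}
We have $a_*(x)=0$ and $\theta(x)=\gamma(x)=1/m$. By (B3),
$$I_{\pm a_*}=\OO_L,\quad I_{\theta}=\mm_L^{-1},\quad I_{-\theta}=\mm_L,\quad I_\gamma=\OO_K,\quad I_{-\gamma}=\mm_K.$$
Reducing the two commutator formulas modulo $\pi$, we obtain~(\ref{EqPair}).
\end{proof}

For linked factors we need to know the opposite lifts.

\begin{lemma}\label{LemmaOpposite}
Suppose $\Phi_j$ is reduced and $a\in\Delta\cap\Phi_j$. Then the opposite of the lift $\bar kc\subseteq U_a$ is $\bar kc^{-1}\subseteq U_{-a}$.
\end{lemma}
\begin{proof}
The maps $u\mapsto x_a(cu)$ and $u\mapsto x_{-a}(\pm c^{-1}u)$ are the restrictions of a homomorphism $\Res_{L_a/\breve F}\mathrm{SL}_2\to G_{\breve F}$. It takes $\mathrm{SL}_2(\OO_{L_a})$ into $\mathcal P(\OO_{\breve F})$, so it extends to the smooth integral models~\cite[\S 1.7]{BT}. On the special fibers, restrict it to $\mathrm{SL}_2(\bar k)\subseteq \mathrm{SL}_2(\OO_{L_a}/\pi\OO_{L_a})$. The image and $\overline S$ generate a reductive subgroup of $P_a$ with the root subgroups $\bar kc$ and $\bar kc^{-1}$. As in the proof of Lemma~\ref{LemmaSteinberg}, it is a Levi factor of $P_a$. Hence it equals $M^a$.
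\end{proof}

\begin{theorem}\label{TheoremGeometric}
Let $\mathcal P$ be a parahoric group scheme of a connected reductive $F$-group $G$. Then $\mathcal P_{\bar k}$ has a Levi factor if and only if $G$ has no obstructed factors, i.e.
$$d_j\geqslant p(e_j+1)-1\quad\text{for every critical factor $G_j$ with $m_j=p$.}$$
If $G$ has neither obstructed nor linked factors, then every full subgroup of $\mathcal P_{\bar k}$ has a Levi factor.
\end{theorem}
\begin{proof}
Suppose $P$ has a Levi factor $M$ and $G_j$ is obstructed. Maximal tori are conjugate, so we may assume that $\overline S\subseteq M$. The root subgroups of $M$ are lifts that satisfy~(\ref{EqCommute}). By Lemma~\ref{LemmaLifts}, $\Delta\cap\Phi_j$ contains no multipliable root. Hence $a_*,-\theta\in\Delta$, and both conditions in~(\ref{EqPair}) hold. Now $(cw)^{-1}$ and $c'z$ are uniformizers of $L$, and~(\ref{EqTraces}) gives
$$b_{p-1}\bigl((cw)^{-1}\bigr)\in\pi\mm_K,\qquad b_1(c'z)\in\pi\mm_K.$$
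This contradicts Lemma~\ref{LemmaDifferent}.

Suppose there are no obstructed factors. For the roots of $\Delta$ in the factors that are not linked, choose arbitrary lifts. They exist by Lemma~\ref{LemmaLifts}. In a linked factor the extension $L/K$ is tame, so $L$ has a uniformizer $\varpi_0$ with $\varpi_0^m\in K$. There we take the \textit{standard lifts}
\begin{equation}\label{EqStandard}
M_{a_s}=\bar k\cdot1\ \text{ for }a_s\in\Delta,\qquad M_{-\theta}=\bar k\varpi_0.
\end{equation}

By Lemma~\ref{LemmaPairs}, we have to check~(\ref{EqCommute}) only for the pairs $\{a_*,-\theta\}$. If $m=p$, the conditions~(\ref{EqPair}) hold for all lifts by~(\ref{EqTraces}) and Lemma~\ref{LemmaDifferent}. If the factor is linked, they follow from Lemma~\ref{LemmaOpposite} and $\Tr\varpi_0=\Tr\varpi_0^{-1}=0$. Thus Lemma~\ref{LemmaSteinberg} provides a Levi factor.

Finally, suppose that there are no linked factors either, and let $P'$ be full. By Lemma~\ref{LemmaLifts}, all the lifts can be chosen in $P'$. We have just seen that~(\ref{EqCommute}) holds for any choice of lifts of the roots $\pm a$, $a\in\Delta$. So we can apply Lemma~\ref{LemmaSteinberg} to $P'$.
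\end{proof}

\section{Galois invariant Levi decompositions}\label{SectionRational}

Now $P=\mathcal P_k$ again. We need the Galois counterpart of the averaging lemma of~\cite[Section 3]{Gordienko}. The normalized integral is replaced with an element of trace $1$, which exists even when $p$ divides the order of the Galois group. The statement is standard, cf.~\cite{McN13}.

\begin{lemma}\label{LemmaAveraging}
Let $1\to V\to E\to M\to1$ be an extension of algebraic $k$-groups, where $V$ is a vector group with a linear action of $M$. If it splits over $\bar k$, then it splits over $k$.
\end{lemma}
\begin{proof}
Since $M$ is affine, the $V$-torsor $E\to M$ has a section over $k$. This section defines a regular $2$-cocycle $\omega\colon M\times M\to V$ over $k$. By assumption, $\omega=\partial\mu$ for a regular map $\mu\colon M_\ell\to V_\ell$, where $\ell/k$ is a finite Galois extension. Choose $\eta\in\ell$ with $\Tr_{\ell/k}\eta=1$ and put
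$$\tilde\mu:=\sum_{\sigma\in\Gal(\ell/k)}\sigma(\eta\mu).$$
Then $\tilde\mu$ is defined over $k$. The operator $\partial$ is $\ell$-linear and commutes with $\Gal(\ell/k)$. Hence $\partial\tilde\mu=\sum_\sigma\sigma(\eta)\,\omega=\omega$.
\end{proof}

\begin{lemma}\label{LemmaUnlinked}
If $G$ has neither obstructed nor linked factors, then $P$ has a Levi factor over $k$.
\end{lemma}
\begin{proof}
Take a series $R=R_0\supset\dots\supset R_N=1$ as in (A3), with simple quotients. We prove by induction on $i$ that $P/R_i$ has a Levi factor over $k$. For $i=0$ this is clear.

Let $P'\subseteq P$ be the preimage of a Levi factor of $P/R_i$. It is an extension of $\overline P$ by $R_i$. The group $P'_{\bar k}$ contains a maximal torus of $P_{\bar k}$, so it is conjugate to a full subgroup. By Theorem~\ref{TheoremGeometric}, it has a Levi factor. Therefore, the extension
$$1\to R_i/R_{i+1}\to P'/R_{i+1}\to\overline P\to1$$
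splits over $\bar k$. By Lemma~\ref{LemmaAveraging}, it splits over $k$. This gives a Levi factor of $P/R_{i+1}$.
\end{proof}

For linked factors the lifts cannot be chosen independently. Instead, we show that the Levi factors containing $\overline S$ form one orbit.

\begin{lemma}\label{LemmaLinked}
If $G$ is semisimple and simply connected and all its factors are linked, then $P$ has a Levi factor over $k$.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the set of Levi factors of $P_{\bar k}$ containing $\overline S$. It is nonempty by Theorem~\ref{TheoremGeometric}, and $\Gal(\bar k/k)$ acts on it continuously. Let $T$ be the centralizer of $S$ in the adjoint group of $G$. This is an $F$-torus. Its connected N\'eron model $\mathcal T$ acts on $\mathcal P$ by conjugation. Hence the connected commutative $k$-group $Q:=\mathcal T_k$ acts on $P$, and $Q(\bar k)$ acts on $\mathcal L$.

We claim that the latter action is transitive. By Lemma~\ref{LemmaSteinberg}, it is sufficient to make the lifts of any $M\in\mathcal L$ standard in the sense of~(\ref{EqStandard}). This can be done in each factor separately. The corresponding part of $\mathcal T(\OO_{\breve F})$ is $\prod_{s=1}^n\OO_{L_{a_s}}^\times$. Its $s$th component acts on $U_{a_s}$ by multiplication and fixes the other simple root groups. Thus we may assume that $M_{a_s}=\bar k\cdot 1$ for all $a_s\in\Delta$.

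Let $M_{-\theta}=\bar kz$. By Lemma~\ref{LemmaOpposite}, (\ref{EqPair}), and~(\ref{EqTraces}), both $b_1(z)$ and $b_{m-1}(z)$ lie in $\pi\mm_K$. Put $\pi_K:=\varpi_0^m$ and write
$$z=\varpi_0(\kappa_0+\dots+\kappa_{m-1}\varpi_0^{m-1}),\qquad \kappa_i\in\OO_K,\quad \kappa_0\in\OO_K^\times.$$
If $m=2$, then $b_1(z)=-2\kappa_1\pi_K$. If $m=3$, then
$$b_1(z)=-3\kappa_2\pi_K,\qquad b_2(z)=3\kappa_2^2\pi_K^2-3\kappa_0\kappa_1\pi_K.$$
Since $m\ne p$, in both cases $\kappa_i\in\pi\OO_K$ for $i>0$. So $M_{-\theta}=\bar k\kappa_0\varpi_0$.

The simple affine roots of a factor cannot all vanish at $x$. Hence $a_s\notin\Delta$ for some $s$, and $a_s\ne a_*$. The coefficient $n_s$ of $a_s$ in $\theta$ divides $m$, so $\kappa_0=\tau^{n_s}$ for some $\tau\in\OO_K^\times$. The element of $\mathcal T(\OO_{\breve F})$ with the $s$th component $\tau$ and the other components $1$ acts on $U_{-\theta}$ by $\tau^{-n_s}$ and fixes all the other $U_a$, $a\in\Delta$. It makes the lifts standard, and the claim is proved.

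As $Q$ is commutative, all elements of $\mathcal L$ have the same reduced stabilizer $Q_0$, which is therefore defined over $k$. The maximal torus of $Q$ acts on each $U_a$ by scalars and preserves every lift. Hence $Q/Q_0$ is a connected unipotent $k$-group. It has a series with the quotients $\mathbb G_a$ because $k$ is perfect. Averaging by elements of trace $1$ along this series gives $H^1(k,Q/Q_0)=0$. Thus the $(Q/Q_0)(\bar k)$-torsor $\mathcal L$ has a Galois fixed point, which is a Levi factor over $k$.
\end{proof}

\begin{theorem}\label{TheoremRational}
Let $F$ be a complete discretely valued field with a perfect residue field $k$, and let $\mathcal P$ be a parahoric group scheme of a connected reductive $F$-group $G$. Then the following conditions are equivalent:
\begin{enumerate}
\item $\mathcal P_k$ has a Levi factor;
\item $\mathcal P_{\bar k}$ has a Levi factor;
\item $G$ has no obstructed factors.
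\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{TheoremGeometric}, it remains to deduce (1) from (3). The facet $\ff$ is Galois stable, so the Galois group permutes the linked factors. Hence $G^{\mathrm{sc}}=G'\times G''$ over $F$, where $G'$ has no linked factors and all the factors of $G''$ are linked. The special fiber $P^{\mathrm{sc}}$ of the corresponding parahoric group scheme decomposes in the same way. By Lemmas~\ref{LemmaUnlinked} and~\ref{LemmaLinked}, it has a Levi factor $M$ over $k$.

Let $\overline S{}^{\mathrm{sc}}$ be the maximal torus of $P^{\mathrm{sc}}$ determined by $S$, and let $R^{\mathrm{sc}}$ be the unipotent radical. Both $\overline S{}^{\mathrm{sc}}$ and $M\cap R^{\mathrm{sc}}\overline S{}^{\mathrm{sc}}$ are maximal $k$-tori of the connected solvable group $R^{\mathrm{sc}}\overline S{}^{\mathrm{sc}}$. They are conjugate over $k$ by~\cite[Theorem 19.2]{Borel}. So we may assume that $\overline S{}^{\mathrm{sc}}\subseteq M$.

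The homomorphism $\varphi\colon P^{\mathrm{sc}}\to P$ identifies the groups $U_a$ and takes $\overline S{}^{\mathrm{sc}}$ into $\overline S$. Hence the images of the root subgroups of $M$ are lifts in $P$. In particular, $\overline S$ normalizes $\varphi(M)$. Therefore, $\overline S\varphi(M)$ is a connected reductive $k$-subgroup of $P$ with the maximal torus $\overline S$, whose root subgroups are lifts of the roots in $\Phi_\ff$. As in the proof of Lemma~\ref{LemmaSteinberg}, it maps isomorphically onto $\overline P$.
\end{proof}

\section{Consequences and examples}\label{SectionExamples}

An obstructed factor has $m=p$, so the extension $L/K$ is wildly ramified of degree $2$ or $3$. This gives

\begin{corollary}
Suppose $p\notin\{2,3\}$ or $G$ splits over a tamely ramified extension of $F$. Then the special fiber of every parahoric group scheme of $G$ has a Levi factor over $k$.
\end{corollary}

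For absolutely almost simple groups the exceptions are easy to list.

\begin{corollary}
Let $G$ be absolutely almost simple. Then $\mathcal P_k$ has no Levi factor if and only if the factor of $G$ is critical, $m=p$, and
$$(p,d)\in\{(2,2),\ (3,3),\ (3,4)\}.$$
\end{corollary}
\begin{proof}
Here $e=1$, and $d\geqslant p$ for a wildly ramified extension of degree $p$. It remains to solve $p\leqslant d<2p-1$.
\end{proof}

The following examples show that the obstruction does occur.

\begin{example}
Let $G$ be the quasi-split group $\mathrm{SU}_3$ attached to $\mathbb Q_2(i)/\mathbb Q_2$, where $i^2=-1$. Then $p=m=d=2$. At the vertex where the multipliable root $a$ belongs to $\Phi_\ff$, the special fiber has no Levi factor, even over $\bar{\mathbb F}_2$.

This can be seen directly. In (B4) we may take $\lambda=(1+i)/2$ and $\nu=-1$, so that $I=\OO_L$ and $J=i\OO_K$. For a unit $u$, the formula~(\ref{EqHeis}) gives $(u,y)^2=(0,-iu\bar u)\ne(0,0)$ in $U_a$. Thus every element of $U_a$ over a nontrivial element of $\overline U_a$ has order $4$, while the nontrivial elements of a root subgroup of a Levi factor would have order $2$.

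If $\mathbb Q_2(i)$ is replaced with $\mathbb Q_2(\sqrt2)$, then $d=3$ and all the special fibers have Levi factors.
\end{example}

\begin{example}
The extension of $\mathbb F_2((t))$ defined by $X^2+tX+t$ has $d=2$. For each of the types ${}^2A_n$, ${}^2D_n$, and ${}^2E_6$, the quasi-split group that splits over this extension has a parahoric group scheme whose special fiber has no Levi factor.
\end{example}

\begin{example}
Let $G$ be the quasi-split group of type ${}^3D_4$ over $\mathbb Q_3$ that splits over $\mathbb Q_3(\zeta_9+\zeta_9^{-1})$. Then $p=m=3$ and $d=4$. The only critical facets are the vertices with the reductive quotient of type $A_2$. There the special fiber has no Levi factor, and at all the other facets it has one.
\end{example}

\begin{example}
Let $K=\mathbb Q_2(\sqrt2)$ and $L=K(\varpi)$, where $\varpi^2+2\varpi-\sqrt2=0$. Then $d=4$. Let $G'$ be the quasi-split group $\mathrm{SU}_3$ attached to $L/K$. Since $4\geqslant 3$, all parahoric special fibers of the $K$-group $G'$ have Levi factors. For the $\mathbb Q_2$-group $\Res_{K/\mathbb Q_2}G'$ we have $e=2$ and $4<5$, so one of its parahoric special fibers has none. Thus the criterion really depends on $e$.
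\end{example}

\end{document}
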